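# Uncomputability results on one-counter stochastic games

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies turn-based stochastic games with perfect information and a single counter. If the goal is to bring the counter to zero, the value of such a game is known to be computable to any precision. We show that this fails completely if zero has to be reached in one of a given set of control states. The values of these games are exactly the lower semicomputable reals in $[0,1]$, so one of them has value Chaitin's $\Omega$. No algorithm distinguishes games of value close to $0$ from games of value close to $1$. Deciding whether the value is at least $1/2$ is $\Pi^0_2$-complete, and hence not reducible to the Positivity problem for linear recurrence sequences.

The same results hold for the probability of reaching a goal with accumulated weight zero in finite games with one weight function, and for one-counter Markov decision processes under the iterated conditional value-at-risk. The proofs rest on a gadget that simulates a counter machine without knowing the value of the game that contains it.

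## 1 Introduction

A system that is subject to chance and operates in a hostile environment is commonly modelled as a *stochastic game*. The player Max represents the controller, the player Min represents the environment, and the remaining moves are random. Markov decision processes (MDPs) are the case of a single player. The basic quantity of interest is the *value*, the best probability with which Max can enforce a given objective.

For reachability in finite games, the value is a rational number that can be computed [9]. For games with an unbounded stack, it cannot even be approximated [12]. Games with one counter lie between these two classes. The counter can stand for the length of a queue, an energy level, or an accumulated cost.

Piribauer and Baier [17] proved that comparing optimal values with a threshold is at least as hard as the *Positivity problem*, already in one-counter MDPs. This long-standing problem asks whether all terms of a rational linear recurrence sequence are non-negative. They asked whether the threshold problems are undecidable or, on the contrary, reducible to Positivity. As a reason to hope for the latter, they noted that several of the values can be approximated, unlike those of probabilistic automata.

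In this paper, we show that reachability in two-player one-counter games admits neither an approximation algorithm nor such a reduction for non-strict thresholds. We also determine exactly which numbers occur as values.

### 1.1 Lower semicomputable reals

**Definition 1.1.** A real $\alpha\in[0,1]$ is *lower semicomputable* if it is the limit of a computable non-decreasing sequence of rationals in $[0,1]$. A program for such a sequence is an *index* of $\alpha$.

A real is *computable* if an algorithm approximates it to any requested precision. A lower semicomputable real need not be computable, because the sequence comes without an error bound. A well-known example is Chaitin's halting probability $\Omega$ [8].

### 1.2 The problems and earlier work on them

**Termination and selective termination.** A one-counter game *terminates* when the counter reaches $0$. In *selective termination*, Max wins only if this happens in a designated control state. This is the objective of reaching a given set of configurations with an empty counter.

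For plain termination, deciding whether the value is $1$ is in $\mathrm{NP}\cap\mathrm{coNP}$ [5]. Brázdil, Brožek, Etessami, and Kučera showed that the value and $\varepsilon$-optimal strategies can be computed to any precision [6, Theorem 3.1]. Their strategies ignore the counter above a computable bound. They left the approximation of selective termination values open, already for MDPs.

Almost-sure selective termination in one-counter MDPs is PSPACE-hard and in EXPTIME [7]. Its decidability for games is announced in [5]. Quantitative questions on MDPs are decidable for suitable classes of strategies that are described by intervals of counter values [1]. Without such restrictions, the strongest earlier hardness result that we know of in the literature is the Positivity-hardness of [17]. It concerns exact thresholds and does not exclude approximation.

**Cost problems.** In a finite model with weights, the *cost problem* asks for the optimal probability that the weight accumulated on reaching a goal satisfies a given constraint. For MDPs with non-negative weights and Boolean combinations of inequalities, it is EXPTIME-complete [14]. With integer weights, it is Positivity-hard [17]. We consider games with the constraint "weight $=0$".

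**Iterated conditional value-at-risk.** A risk-averse controller may judge each random step by its conditional value-at-risk (CVaR) in place of its expectation. This is a standard model of risk-averse dynamic programming [18]. It differs from the objective in [17], where the CVaR is applied once, to the final outcome.

### 1.3 Contribution

**Main result.** *For one-counter stochastic games with selective termination, the following hold.*

1. *The values of these games are exactly the lower semicomputable reals in $[0,1]$.*
2. *For every rational $\varepsilon\in(0,1/2)$, no algorithm distinguishes games of value at most $\varepsilon$ from games of value greater than $1-\varepsilon$.*
3. *For every rational $\vartheta\in(0,1)$, deciding "value $>\vartheta$" is $\Sigma^0_1$-complete. Deciding "value $\ge\vartheta$" and deciding "value $=\vartheta$" are $\Pi^0_2$-complete.*

*The three statements also hold for the cost problem with constraint "weight $=0$" in finite games with weights in $\{-1,0,1\}$, and for one-counter MDPs under the iterated CVaR.*

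The one-counter games we construct use only fair coins and have a single edge that increases the counter. We further show that no computable bound on the counter suffices for Max, and that strategies which are ultimately periodic in the counter do not suffice for Min.

Our construction needs both maximization and minimization, the latter coming from an opponent or from the risk measure. We make no claim about the one-player threshold problems of [17].

### 1.4 Related work on encodings and undecidability

The idea of encoding a recurrence in the dependence of optimal values on the counter is taken from [17]. Balaji, Kiefer, Novotný, Pérez, and Shirmohammadi [4] showed that value iteration in MDPs evaluates programs over $\max$ and $+$, and used this to simulate time-bounded counter programs. Our translation of terms into gadgets follows theirs. See [21] for reachability questions about the same iteration. In [4, 17], the $n$-th step of the computation affects the values only by an amount exponentially small in $n$.

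Amplifying small probabilities by restarting is an old idea. It underlies the results of Freivalds [13] and of Condon and Lipton [10] on probabilistic automata, and it is used to compute conditional probabilities in [3]. The undecidability proof of [10] relies on hidden information, and that of [12] on a stack that can store a word. Neither is available here.

Storing data in negative powers and testing it with clipped linear functions is familiar from neural networks [19]. Carrying each Boolean value together with its negation is the usual way of making a circuit monotone. The new ingredient is a simulation that is compatible with restarting. Its positive and negative numbers are measured in two different units whose ratio is unknown, and it nevertheless accumulates no error.

For comparison, termination probabilities of one-counter Markov chains are algebraic [11], and the values of finite absorbing recursive games are exactly the real algebraic numbers [2]. Completeness results in the arithmetical hierarchy are known for probabilistic programs [15], which are Turing-powerful to begin with.

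### 1.5 Outline

Section 2 fixes the notation. Section 3 describes the structure of our games and constructs a gadget for monotone recurrences. Section 4 encodes counter machines in such recurrences and derives the results. Section 5 closes with open questions.

## 2 Preliminaries

**Stochastic games.** A *game* $\mathcal G$ has a finite set $S$ of states, partitioned into Max states, Min states, and random states. It has an initial state $s_{\mathit{init}}$ and a set of weighted edges $E\subseteq S\times\{-1,0,1\}\times S$. Every state has an outgoing edge, and every random state carries a rational probability distribution on its outgoing edges. We call $\mathcal G$ a *coin game* if every random state has two outgoing edges of probability $1/2$ each, and every Min state has two outgoing edges.

A *configuration* is a pair $(s,n)$ of a state and an integer, called its *level*. An edge $(s,w,t)$ leads from $(s,n)$ to $(t,n+w)$. A *strategy* of a player assigns a distribution on the outgoing edges to each history that ends in a state of that player.

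**One-counter games.** A *one-counter game* is a game together with a target set $T\subseteq S$. It is played on $S\times\mathbb N$, starting in $(s_{\mathit{init}},1)$. The configurations $(s,0)$ are *terminal*, and they are *winning* if $s\in T$. Max wins a play if it ends in a winning configuration. Infinite plays are won by Min. The value of a configuration $c$ is
$$\mathrm{val}(c)=\sup_\sigma\inf_\pi \Pr{}^{\sigma,\pi}_c(\text{Max wins}),$$
where $\sigma$ and $\pi$ range over the strategies of Max and Min. We write $\mathrm{val}(\mathcal G)=\mathrm{val}(s_{\mathit{init}},1)$.

**Optimality equations.** The *Bellman operator* $\Psi$ acts on functions $U$ from configurations to $[0,1]$. For terminal $c$, the number $\Psi U(c)$ is $1$ if $c$ is winning and $0$ otherwise. For other $c$, it is the maximum, minimum, or expectation of $U$ over the successors of $c$, according to the type of the state. The following lemma is standard. It holds for any finitely branching graph of configurations with winning and losing terminals.

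**Lemma 2.1.** *We have $\mathrm{val}=\sup_k\Psi^k0$ and $\Psi\,\mathrm{val}=\mathrm{val}$. If $\Psi U\le U$, then $\mathrm{val}\le U$.*

*Proof.* As $\Psi$ is monotone, the functions $\Psi^k0$ increase to a limit $L$, and $L\le U$ whenever $\Psi U\le U$. Finite branching gives $\Psi L=L$. By induction on $k$, Max can guarantee the winning probability $\Psi^k0$, so $\mathrm{val}\ge L$. If Min always moves to a successor minimizing $L$, then $L$ is a non-negative supermartingale along the play. It equals $1$ on winning configurations, so $\mathrm{val}\le L$. ∎

The numbers $(\Psi^k0)(c)$ are rational and computable from $\mathcal G$, $k$, and $c$. Hence $\mathrm{val}(\mathcal G)$ is lower semicomputable, and an index can be computed from $\mathcal G$.

**Counter machines.** A *counter machine* has counters $c_1,\dots,c_h$, all initially $0$, and finitely many locations, including an initial location $\ell_0$. Each location carries one instruction of the following kinds:

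- increment $c_j$ and go to $\ell'$;
- if $c_j=0$, go to $\ell'$, and otherwise decrement $c_j$ and go to $\ell''$;
- *emit* the current value of $c_1$ and go to $\ell'$.

The machine runs forever and emits a finite or infinite sequence of natural numbers. Counter machines simulate Turing machines [16]. So any program that outputs a sequence of natural numbers can be effectively translated into a counter machine that emits the same sequence.

## 3 Outline of the uncomputability proofs

### 3.1 Structure of the constructed game

The game consists of a *restart state* $r$ and a *recurrence gadget*. In $r$, Max sets the counter to any positive number $n$ and enters the gadget. Inside the gadget, the counter never increases. The play either reaches level $0$ and ends, or it returns to $r$. Returning costs nothing. So only the ratio between the probabilities of winning and losing in one round matters, however small these probabilities are.

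Let $x$ be the value of $r$, and measure all values by their difference from $x$. A win is then worth $1-x$, a loss is worth $-x$, and a restart is worth $0$. The gadget applies a monotone recurrence $n$ times to these numbers. The value of the game turns out to be the least $x$ for which no $n$ yields a positive result (Proposition 3.2).

The difficulty is that the initial values of the recurrence depend on the unknown $x$. An encoding that relies on exact cancellation of positive and negative terms is correct for only one $x$, which is too little to produce a gap. Section 4.1 gives an encoding that is correct for all $x\in[\varepsilon,1-\varepsilon]$ at once.

### 3.2 Game gadget for monotone recurrences

**Monotone recurrences.** *Terms* are built from variables $y_1,\dots,y_d$ and the constant $0$ by the binary operations $\max$, $\min$, and $+$, and by halving. Multiplication by $2^k$ with $k\in\mathbb Z$ is an abbreviation. Every term $t$ defines a monotone function $\mathbb R^d\to\mathbb R$ with $t(\lambda y)=\lambda t(y)$ for all $\lambda>0$.

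A *recurrence system* consists of terms $F=(F_1,\dots,F_d)$ and a set $I\subseteq\{1,\dots,d\}$. For $x\in[0,1]$, it defines vectors $z^n(x)\in\mathbb R^d$ by
$$
z^0_i(x)=\begin{cases}1-x&\text{if } i\in I,\\ -x&\text{if } i\notin I,\end{cases}
\qquad z^{n+1}(x)=F(z^n(x)).
$$

**Scaling down the terms.** A game can take averages but not sums. An *averaging term* is built from the variables and $0$ by $\max$, $\min$, and $\mathrm{avg}(t,t')=(t+t')/2$.

**Lemma 3.1.** *For every term $t$, one can compute a number $k_t$ and, for each $k\ge k_t$, an averaging term that defines the function $2^{-k}t$.*

*Proof.* Since $\mathrm{avg}(\cdot,0)$ halves its argument, it suffices to treat $k=k_t$. We use induction on $t$. For a variable or $0$, take $k_t=0$. For $t'/2$, take $k_{t'}$. For $\max(t',t'')$ and $\min(t',t'')$, take $\max(k_{t'},k_{t''})$. For $t'+t''$, take $\max(k_{t'},k_{t''})+1$ and replace the sum by an average. ∎

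**Proposition 3.2.** *From a recurrence system, one can construct a one-counter coin game $\mathcal G$ such that, for every $x\in[0,1]$,*
$$\mathrm{val}(\mathcal G)\le x\quad\Longleftrightarrow\quad z^n_1(x)\le0\ \text{ for all }n\ge1 .$$

**Proof of Proposition 3.2: construction of the game.** By Lemma 3.1, there is $\lambda=2^{-k}$ such that each $\lambda F_i$ is given by an averaging term. The states of $\mathcal G$ are the nodes of the $d$ syntax trees of these averaging terms, together with a state $r$. Let $q_i$ be the root of the $i$-th tree.

- A node labelled $\max$, $\min$, or $\mathrm{avg}$ is a Max state, a Min state, or a fair coin, respectively. It has edges of weight $0$ to its two children.
- A leaf labelled $y_j$ is a Max state whose only edge has weight $-1$ and leads to $q_j$.
- A leaf labelled $0$ is a Max state whose only edge has weight $0$ and leads to $r$.
- The state $r$ belongs to Max and has the edges $(r,+1,r)$, $(r,-1,r)$, and $(r,0,q_1)$.

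The initial state is $r$, and the target set is $T=\{q_i: i\in I\}$.

**Proof of Proposition 3.2: correctness.** For $x\in[0,1]$, define a function $U_x$ on configurations as follows. On terminal configurations, it is $1$ if they are winning and $0$ otherwise. For $n\ge1$, let
$$U_x(r,n)=x,\qquad U_x(s,n)=\Psi U_x(s,n)\quad\text{for } s\ne r. \tag{1}$$
By induction on $n$ and then on the height of $s$ in its tree, these equations determine $U_x$ uniquely, with values in $[0,1]$. We claim that
$$U_x(q_i,n)=x+\lambda^n z^n_i(x)\qquad\text{for all } i \text{ and all } n\ge0. \tag{2}$$
For $n=0$, this is the definition of $T$ and $z^0$. Assume (2) for $n$. Then every node $s$ with subterm $t_s$ satisfies
$$U_x(s,n+1)=x+t_s\big(\lambda^nz^n(x)\big). \tag{3}$$
Indeed, (3) holds at the leaves by (1) and (2). It passes to inner nodes because $\max$, $\min$, and $\mathrm{avg}$ commute with adding $x$ to both arguments. At the root $q_i$, the right-hand side is $x+\lambda F_i(\lambda^nz^n(x))=x+\lambda^{n+1}z_i^{n+1}(x)$. This proves (2).

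Suppose that $z^n_1(x)\le0$ for all $n\ge1$. By (2), the function $U_x$ is at most $x$ on all three successors of $(r,n)$, for every $n\geq 1$. Hence $\Psi U_x\le U_x$, and Lemma 2.1 gives $\mathrm{val}(\mathcal G)\le x$.

Conversely, suppose that $v=\mathrm{val}(\mathcal G)\le x$. Max can move between $(r,n)$ and $(r,n+1)$ in both directions, so $\mathrm{val}(r,n)=v$ for all $n\ge1$. Thus $\mathrm{val}$ satisfies the equations defining $U_v$, and $\mathrm{val}=U_v$. For $n\ge1$, we obtain
$$v=\mathrm{val}(r,n)\ge\mathrm{val}(q_1,n)=v+\lambda^nz^n_1(v).$$
Since $z^0(x)\le z^0(v)$ and $F$ is monotone, it follows that $z^n_1(x)\le z^n_1(v)\le0$. ∎

## 4 Reductions from counter machines

### 4.1 Values of one-counter games

The main result will follow from the next theorem.

**Theorem 4.1.** *Given a rational $\varepsilon\in(0,1/2)$ and an index of a lower semicomputable $\alpha\in[0,1]$, one can construct a one-counter coin game $\mathcal G$ such that*
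$$\mathrm{val}(\mathcal G)\le x\iff\alpha\le x\qquad\text{for all }x\in[\varepsilon,1-\varepsilon].$$
*In particular, $\mathrm{val}(\mathcal G)=\alpha$ if $\varepsilon<\alpha\le1-\varepsilon$.*

The proof has four parts. We represent $\alpha$ by a counter machine, construct a recurrence system, show that the system simulates the machine, and determine the value. Throughout, we fix a power of two $B\ge2$ with $1/(B+1)\le\varepsilon$, and we put $M=4B^2$.

**Proof of Theorem 4.1: the counter machine.** Terms cannot subtract. For this reason, we represent the odds $\alpha/(1-\alpha)$, read as $\infty$ if $\alpha=1$. For a counter machine, let $\beta_n$ be the sum of $M^{-k}$ over the numbers $k$ emitted in the first $n$ steps, counted with multiplicity.

**Lemma 4.2.** *One can construct a counter machine with $\sup_n\beta_n=\alpha/(1-\alpha)$.*

*Proof.* Let $a_0\le a_1\le\dots$ be the given sequence with limit $\alpha$. After replacing $a_i$ by $(1-2^{-i})a_i$, we have $a_0=0$ and $a_i<1$ for all $i$. Put
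$$e_i=M^{-i}\left\lfloor M^i\frac{a_i}{1-a_i}\right\rfloor .$$
Then $e_0=0$, and $(e_i)$ is non-decreasing with limit $\alpha/(1-\alpha)$. Moreover, $M^i(e_i-e_{i-1})$ is a natural number. In stage $i=1,2,\dots$, the machine computes this number and emits $i$ that many times. After stage $i$, the sum equals $e_i$. ∎

**Proof of Theorem 4.1: construction of the recurrence system.** The variables are $\mathit{out}$, which is the first variable, $\mathit{sum}$, $\mathit{top}$, and $\mathit{bot}$, as well as $A_\ell,\bar A_\ell$ for each location $\ell$ and $X_j,Y_j$ for each counter $c_j$. The set $I$ consists of $\mathit{top}$, $A_{\ell_0}$, all $\bar A_\ell$ with $\ell\ne\ell_0$, and all $X_j$.

To explain the variables, let $x\in[\varepsilon,1-\varepsilon]$ and put $p=1-x$ and $m=x$. By the choice of $B$,
$$0<p\le Bm\qquad\text{and}\qquad 0<m\le Bp. \tag{4}$$
Write $[\![\varphi]\!]=p$ if $\varphi$ is true and $[\![\varphi]\!]=-m$ otherwise. Suppose that after $n$ steps the machine is in location $\ell_n$ with counter values $c_1,\dots,c_h$. We want the entries of $z^n(x)$ to satisfy
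$$
\begin{aligned}
\mathit{top}&=p, & A_\ell&=[\![\ell_n=\ell]\!], & X_j&=p\,M^{-c_j}, & \max(\mathit{sum},0)&=p\,\beta_n,\\
\mathit{bot}&=-m, & \bar A_\ell&=[\![\ell_n\ne\ell]\!], & Y_j&=-m\,M^{-c_j}.
\end{aligned} \tag{5}
$$
So each counter is stored twice, once in the positive unit $p$ and once in the negative unit $-m$. The terms defined next do not depend on $x$.

Let $\mathrm{clip}(t)=\max(\mathit{bot},\min(\mathit{top},t))$. The zero tests are
$$Z_j=\mathrm{clip}(4B\,X_j+2\,\mathit{bot}),\qquad \bar Z_j=\mathrm{clip}(4B\,Y_j+2\,\mathit{top}).$$

A *condition* is a Boolean combination of the atoms "the location is $\ell$" and "$c_j=0$". We turn a condition $\varphi$ into a term $\langle\varphi\rangle$. First, push all negations to the atoms. Then replace the atoms by $A_\ell$ and $Z_j$, and the negated atoms by $\bar A_\ell$ and $\bar Z_j$. Finally, replace $\wedge$, $\vee$, true, and false by $\min$, $\max$, $\mathit{top}$, and $\mathit{bot}$.

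The next step of the machine is determined by the atoms. So the program yields the following conditions:

- $\mathit{next}_\ell$ says that the step leads to location $\ell$;
- $\mathit{up}_j$, $\mathit{stay}_j$, and $\mathit{down}_j$ say that it increments, keeps, or decrements $c_j$;
- $\mathit{emit}$ says that it emits a number.

We now define $F$, writing $y'$ for the term that updates the variable $y$:
$$
\begin{aligned}
\mathit{top}'&=\mathit{top},\qquad \mathit{bot}'=\mathit{bot},\qquad
A_\ell'=\langle \mathit{next}_\ell\rangle,\qquad \bar A_\ell'=\langle\neg \mathit{next}_\ell\rangle,\\
X_j'&=\max\big(\min(\langle \mathit{up}_j\rangle,X_j/M),\ \min(\langle \mathit{stay}_j\rangle,X_j),\ \min(\langle \mathit{down}_j\rangle,MX_j)\big),\\
Y_j'&=\min\big(\max(\langle\neg \mathit{up}_j\rangle,Y_j/M),\ \max(\langle\neg \mathit{stay}_j\rangle,Y_j),\ \max(\langle\neg \mathit{down}_j\rangle,MY_j)\big),\\
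\mathit{sum}'&=\max(\mathit{sum},0)+\max\big(\min(\langle \mathit{emit}\rangle,X_1),0\big),\\
\mathit{out}'&=\max(\mathit{sum},0)+\mathit{bot}.
\end{aligned}
$$
All coefficients are powers of two, so these expressions are terms.

**Proof of Theorem 4.1: correctness of the simulation.**

**Lemma 4.3.** *For every $x\in[\varepsilon,1-\varepsilon]$ and every $n\ge0$, the vector $z^n(x)$ satisfies (5).*

*Proof.* For $n=0$, all counters are $0$ and $\beta_0=0$, so (5) holds by the choice of $I$. Assume (5) for $n$, and evaluate all terms at $z^n(x)$.

We begin with the zero tests. If $c_j=0$, then (4) gives
$$4BX_j+2\,\mathit{bot}=4Bp-2m\ge 2Bp\ge p,$$
$$4BY_j+2\,\mathit{top}=-4Bm+2p\le-2Bm\le-m.$$
If $c_j\ge1$, then (4) and $M=4B^2$ give
$$4BX_j+2\,\mathit{bot}\le p/B-2m\le-m,$$
$$4BY_j+2\,\mathit{top}\ge-m/B+2p\ge p.$$
After clipping to $[-m,p]$, we have exactly $Z_j=[\![c_j=0]\!]$ and $\bar Z_j=[\![c_j\ne0]\!]$. On the set $\{-m,p\}$, the operations $\min$ and $\max$ act as conjunction and disjunction. Hence $\langle\varphi\rangle=[\![\varphi]\!]$ for every condition $\varphi$. This settles the updates of $A_\ell$ and $\bar A_\ell$. The variables $\mathit{top}$ and $\mathit{bot}$ do not change.

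Next, let $c_j'\ge0$ be the value of counter $j$ after the step. Exactly one of $\mathit{up}_j$, $\mathit{stay}_j$, and $\mathit{down}_j$ holds. In $X'_j$, the true condition contributes
$$\min(p,\,pM^{-c_j'})=pM^{-c_j'},$$
and each of the other two contributes $-m$. So $X_j'=pM^{-c_j'}$. In $Y_j'$, the true condition contributes
$$\max(-m,\,-mM^{-c_j'})=-mM^{-c_j'},$$
and each of the other two contributes $p$. So $Y_j'=-mM^{-c_j'}$.

Finally, the second summand of $\mathit{sum}'$ is $pM^{-c_1}$ if the step emits and $0$ otherwise. Hence $\mathit{sum}'=p\,\beta_{n+1}\ge0$. ∎

**Proof of Theorem 4.1: the value.** Let $\mathcal G$ be the game that Proposition 3.2 yields for this system, and let $x\in[\varepsilon,1-\varepsilon]$. By Lemma 4.3, we have $z_1^{n+1}(x)=(1-x)\beta_n-x$ for all $n\ge0$. Therefore
$$
\mathrm{val}(\mathcal G)\le x
\iff \sup_n\beta_n\le\frac{x}{1-x}
\iff \frac{\alpha}{1-\alpha}\le\frac{x}{1-x}
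\iff\alpha\le x .
$$
Now assume $\varepsilon<\alpha\le1-\varepsilon$. Taking $x=\alpha$ gives $\mathrm{val}(\mathcal G)\le\alpha$. Also, $\mathrm{val}(\mathcal G)>x$ for all $x\in[\varepsilon,\alpha)$. So $\mathrm{val}(\mathcal G)=\alpha$. ∎

**Corollary 4.4.** *A real in $[0,1]$ is the value of a one-counter game if and only if it is lower semicomputable. Coin games suffice. In particular, there is a one-counter coin game of value $\Omega$.*

*Proof.* Values are lower semicomputable by Lemma 2.1. The numbers $0$ and $1$ are values of games with one state. For $\alpha\in(0,1)$, apply Theorem 4.1 with a rational $0<\varepsilon<\min(\alpha,1-\alpha)$. ∎

**Remark 4.5.** This is consistent with the approximation algorithm of [6]. For plain termination, every terminal configuration is winning. All entries of $z^0(x)$ then equal $1-x$, so the negative unit needed for the zero tests is missing.

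### 4.2 Approximation, thresholds, and strategies

**Theorem 4.6.** *Let $\varepsilon\in(0,1/2)$ be rational. No algorithm accepts all one-counter coin games of value greater than $1-\varepsilon$ and rejects all those of value at most $\varepsilon$.*

*Proof.* Given a Turing machine, let $a_i=1$ if it halts within $i$ steps, and let $a_i=0$ otherwise. Apply Theorem 4.1 to $\alpha=\lim_i a_i$. If the machine halts, then $\alpha=1$ and $\mathrm{val}(\mathcal G)>1-\varepsilon$. Otherwise, $\alpha=0$ and $\mathrm{val}(\mathcal G)\le\varepsilon$. ∎

For the next results, we use three standard facts [20]. The halting problem is $\Sigma^0_1$-complete. Deciding whether a computably enumerable set is infinite is $\Pi^0_2$-complete. No $\Pi^0_2$-complete problem is Turing-reducible to the halting problem.

**Theorem 4.7.** *Fix a rational $\vartheta\in(0,1)$. For one-counter games $\mathcal G$, deciding $\mathrm{val}(\mathcal G)>\vartheta$ is $\Sigma^0_1$-complete. Deciding $\mathrm{val}(\mathcal G)\ge\vartheta$ and deciding $\mathrm{val}(\mathcal G)=\vartheta$ are $\Pi^0_2$-complete. Hardness holds for coin games.*

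*Proof.* Let $v_k=(\Psi^k0)(s_{\mathit{init}},1)$. By Lemma 2.1, the value exceeds $\vartheta$ if and only if $v_k>\vartheta$ for some $k$. It is at least $\vartheta$ if and only if for every $i$ there is $k$ with $v_k>\vartheta-2^{-i}$. This gives the three upper bounds.

For hardness, fix a rational $0<\varepsilon<\min(\vartheta,1-\vartheta)$. The proof of Theorem 4.6 reduces the halting problem to $\mathrm{val}(\mathcal G)>\vartheta$.

Now let a computably enumerable set $W$ be given. Let $w_i$ be the number of its elements that appear in the first $i$ steps of the enumeration. Apply Theorem 4.1 to $\alpha=\lim_i\vartheta(1-2^{-w_i})$. If $W$ is infinite, then $\mathrm{val}(\mathcal G)=\alpha=\vartheta$. If $W$ is finite, then $\mathrm{val}(\mathcal G)\le\max(\alpha,\varepsilon)<\vartheta$. ∎

The Positivity problem lies in $\Pi^0_1$ and is therefore Turing-reducible to the halting problem. So the following holds whether or not Positivity is decidable.

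**Corollary 4.8.** *Deciding $\mathrm{val}(\mathcal G)\ge1/2$ for one-counter games is not Turing-reducible to the Positivity problem.*

**Strategies.** For plain termination, both players may ignore the counter above a computable level at a small loss [6]. The next proposition shows how far selective termination is from this. Call a strategy *ultimately periodic* if its distribution $\pi(s,n)$ on edges depends only on the current configuration, and there are $a,b\ge1$ with $\pi(s,n+b)=\pi(s,n)$ for all $n\ge a$.

**Proposition 4.9.** *Let $\varepsilon\in(0,1/2)$ be rational.*

1. *For every computable $f\colon\mathbb N\to\mathbb N$, there is a one-counter coin game $\mathcal G$ of value greater than $1-\varepsilon$ whose value drops to at most $\varepsilon$ if exceeding level $f(\mathrm{size}(\mathcal G))$ counts as a loss for Max.*
2. *There is a one-counter coin game of value at most $\varepsilon$ in which Max can win with probability greater than $1-\varepsilon$ against each ultimately periodic strategy of Min.*

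*Proof.* (1) The truncated game is finite. Its value is therefore a rational that can be computed [9], and it is at most $\mathrm{val}(\mathcal G)$. If the claim failed for $f$, comparing this rational with $\varepsilon$ would contradict Theorem 4.6.

(2) Take a counter machine that visits some location $\ell$ at an infinite set $D$ of times whose gaps tend to infinity. For example, it may repeatedly increment $c_1$ in location $\ell$, move the content of $c_1$ to $c_2$, and move it back. Use the system of Section 4.1 with the new output
$$\mathit{out}'=\min\big(g(A_\ell),g(\bar A_\ell)\big),\qquad\text{where } g(y)=y+2B\max(y,0).$$
Lemma 4.3 still holds, because $\mathit{out}$ occurs in no update. For $x\in[\varepsilon,1-\varepsilon]$, one argument of this minimum is $(2B+1)p$ and the other is $-m$. By Proposition 3.2, the game has value at most $\varepsilon$. We choose the averaging terms so that $q_1$ is a Min state whose children represent $\lambda g(A_\ell)$ and $\lambda g(\bar A_\ell)$.

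Let $\pi$ be ultimately periodic with parameters $a,b$, and put $x=1-\varepsilon$. Choose $n\ge a$ with $n\in D$ and $n+b\notin D$. By (3), the child of $q_1$ with the larger $U_x$ is the first one at level $n+1$ and the second one at level $n+b+1$. So at one of these two levels, say $N$, the strategy $\pi$ picks the larger child with probability at least $1/2$. The expectation of $U_x$ after this move is at least $x+\eta$, where
$$\eta=\lambda^N\big((2B+1)p-m\big)/2>0 .$$

Max plays in rounds. In each round, he moves from $r$ to $(q_1,N)$ and then picks successors maximizing $U_x$, in a fixed way, until the play ends or returns to $r$. From $(q_1,N)$, this takes a bounded number of steps. By (1), the expectation of $U_x$ does not decrease after Min's first move.

Let $\omega^+$ and $\omega^-$ be the probabilities that a round ends in a win and in a loss. Then
$$\omega^++(1-\omega^+-\omega^-)x\ge x+\eta,\qquad\text{so}\qquad \omega^+\ge x(\omega^++\omega^-)+\eta .$$
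These probabilities are the same in every round. Hence Max wins with probability $\omega^+/(\omega^++\omega^-)>x$. ∎

### 4.3 The cost problem in finite weighted games

A *cost game* is a game with a distinguished state $\mathit{goal}$. It is played on $S\times\mathbb Z$, starting in $(s_{\mathit{init}},0)$. The terminal configurations are those of the form $(\mathit{goal},n)$, and only $(\mathit{goal},0)$ is winning. The accumulated weight thus has no influence on the available moves and is inspected only at the end.

**Theorem 4.10.** *Corollary 4.4 and Theorems 4.6 and 4.7 also hold for cost games.*

*Proof.* Lemma 2.1 applies to cost games, which gives lower semicomputability and the upper bounds. It remains to turn a one-counter coin game $\mathcal G$ into a cost game $\mathcal G'$ of the same value. Before each move, Max may claim that the weight is zero, and Min may demand a proof that it is positive.

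We add states $\mathit{start}$, $\mathit{check}$, and $\mathit{goal}$, and states $s^0,s^1$ for each $s\in S$. The states $s^1$ belong to Min, and the other new states belong to Max. Every edge $(s,w,t)$ is replaced by $(s,w,t^0)$. The following edges are added:

- from the new initial state $\mathit{start}$ to $s_{\mathit{init}}^0$, with weight $+1$;
- from $s^0$ to $s^1$ and, if $s\in T$, from $s^0$ to $\mathit{goal}$, both with weight $0$;
- from $s^1$ to $s$ with weight $0$, and from $s^1$ to $\mathit{check}$ with weight $-1$;
- from $\mathit{check}$ to itself with weight $-1$, and from $\mathit{check}$ to $\mathit{goal}$ with weight $0$;
- a loop of weight $0$ at $\mathit{goal}$, which is never used.

Let $\mathrm{val}'$ and $\Psi'$ refer to $\mathcal G'$. Clearly, $\mathrm{val}'(\mathit{check},n)$ is $1$ for $n\ge0$ and $0$ for $n<0$. It follows that
$$\mathrm{val}'(s^0,n)=\mathrm{val}'(s^1,n)=\mathrm{val}'(s,n)\qquad\text{for } n\ge1,$$
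and that $\mathrm{val}'(s^0,0)$ is $1$ for $s\in T$ and $0$ otherwise. So $(s,n)\mapsto\mathrm{val}'(s^0,n)$ is a fixed point of the Bellman operator of $\mathcal G$. By Lemma 2.1, $\mathrm{val}(\mathcal G)\le\mathrm{val}(\mathcal G')$.

For the converse, define a function $U$ on the configurations of $\mathcal G'$:

- for $n\ge1$, let $U(s,n)=U(s^0,n)=U(s^1,n)=\mathrm{val}(s,n)$;
- for $n\le0$, let $U(s,n)=1$ and $U(s^1,n)=0$;
- for $n\le 0$, let $U(s^0,n)$ be $1$ if $n=0$ and $s\in T$, and $0$ otherwise;
- let $U$ agree with $\mathrm{val}'$ on $\mathit{check}$ and $\mathit{goal}$, and let $U(\mathit{start},n)=U(s_{\mathit{init}}^0,n+1)$.

At $(s,n)$ with $s\in S$ and $n\le 0$, we have $\Psi'U\le 1=U$. At all other configurations, $\Psi'U=U$. Hence $\mathrm{val}(\mathcal G')\le U(\mathit{start},0)=\mathrm{val}(\mathcal G)$. ∎

### 4.4 Iterated conditional value-at-risk in one-counter MDPs

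A *one-counter MDP* is a one-counter game without Min states. For a random variable with quantile function $Q$, the mean of the lower half of its outcomes is
$$\mathrm{CVaR}_{1/2}=2\int_0^{1/2}Q(u)\,du .$$
Replace the expectation in the Bellman operator by $\mathrm{CVaR}_{1/2}$. The *risk-averse value* of the MDP is the least fixed point of the resulting operator, evaluated at $(s_{\mathit{init}},1)$.

**Theorem 4.11.** *The risk-averse values of one-counter MDPs are exactly the lower semicomputable reals in $[0,1]$. The undecidability and completeness statements of Theorems 4.6 and 4.7 hold for these values as well.*

*Proof.* For a fixed finite rational distribution, $\mathrm{CVaR}_{1/2}$ is a monotone, continuous, piecewise linear function of the outcomes, with rational coefficients. So the least fixed point is the supremum of the iterates of the operator on $0$, and these are rational and computable. This gives lower semicomputability and the upper bounds.

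Now let a one-counter coin game be given. We turn it into an MDP in three steps:

- add a Max state $\mathit{win}$ to the game and to $T$, whose only edge is $(\mathit{win},-1,\mathit{win})$;
- at each original random state, give both edges probability $1/4$, and add an edge of weight $0$ and probability $1/2$ to $\mathit{win}$;
- turn each Min state into a fair coin.

Every fixed point of the risk-averse operator equals $1$ at all $(\mathit{win},n)$. For outcomes $u,u'\in[0,1]$ of probability $1/2$ each, the CVaR is $\min(u,u')$. For outcomes $u,u',1$ of probabilities $1/4,1/4,1/2$, it is $(u+u')/2$. Hence the fixed points of the risk-averse operator are exactly the fixed points of $\Psi$, extended by $1$ on $\mathit{win}$. The risk-averse value of the MDP therefore equals the value of the game. ∎

## 5 Conclusion

Lower semicomputability is the one property that the value of a one-counter game has for obvious reasons, and we have shown that it is the only restriction. Perfect information, fair coins, and a single counter suffice to make every non-trivial approximation impossible. The approximation theorem for termination [6] thus cannot be extended to reachability, nor to any class of objectives that contains selective termination.

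The proof has two requirements. The optimality equations must offer maxima, minima, and averages, and the maximizing player must be able to restart at no cost. Other models with these features are natural candidates for the same argument.

One question that our construction does not reach is whether $\mathrm{val}(\mathcal G)=1$ is decidable for selective termination in games. The zero tests need a bound on the ratio of $x$ and $1-x$, and no such bound exists as $x$ tends to $1$. A second question is whether the value of a cost game can be approximated when the constraint is a single inequality. In that case the values are monotone in the accumulated weight, which our encoding does not allow.
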